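\documentclass[aps,pra,amsmath,amssymb,10pt,reprint]{revtex4-1}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\fQ}{\textsf{Q}}
\newcommand{\fC}{\textsf{C}}
\newcommand{\fD}{\textsf{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Calibration-free ways to access entropy production}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive an expression for the entropy production of a feedback-controlled quantum process that stays exact when the control is imperfect and the response of the measuring devices is unknown. The six expressions compared by Tan \textit{et al.} [arXiv:2012.13640] agree for an ideal apparatus. We prove that no processing of data of that kind can remove unknown preparation and detection errors. Two correlation matrices, recorded before and after thermalization, instead give the entropy production and its full distribution in closed form. For diagonal states they come from two measurements with independent errors. For states with arbitrary coherence they come from two unknown operations applied, in both orders, in one arm of a Ramsey interferometer. For a detector that merely responds differently to each of $d$ levels, $2d-2$ repetitions suffice, and fewer do not in general. We also give an error bound that needs no spectral gap, and show that the resulting number of runs is optimal up to logarithms.
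\end{abstract}
\maketitle

\section{Introduction}

The irreversibility of a process is measured by its entropy production (EP). For a small quantum system the EP is a relative entropy between two states, or between forward and backward trajectory distributions~\cite{Landi}. Under feedback control it also accounts for the information held by the controller~\cite{Sagawa}. Since it is not the mean value of a fixed observable, experiments reconstruct it from tomography or trajectory statistics~\cite{Batalhao,Camati}, and inherit the errors of those procedures.

Tan \textit{et al.}~\cite{Tan} examined this issue with a Maxwell's demon in cavity QED~\cite{Najera}. They derived six expressions, $\Sigma_1$ to $\Sigma_6$, which coincide for unitary evolution and projective measurements. On their data the values separate, because each expression reacts in its own way to faulty preparation and detection. They concluded that the choice of expression should be adapted to the imperfections of the setup.

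Theoretical treatments of measurement errors mostly take one of two routes. With a known error model, one can correct fluctuation relations~\cite{Wachtler,Debarba} or invert the error matrix~\cite{Gingrich}. Without one, the irreversibility of the noisy record bounds the EP from below, under suitable symmetry conditions~\cite{Ferri,Meer,Gingrich}. Other lower bounds use means and covariances of several observables, for classical distributions~\cite{Bach22,Bach26} and for quantum states~\cite{Salazar}.

Here we obtain the EP itself with no knowledge of the error rates. We first show that this is impossible with data of the type analyzed in Ref.~\cite{Tan}. We then derive a seventh expression, $\Sigma_7$, from which the unknown device response cancels exactly. It needs no backward protocol, no preparation of eigenstates, and no values of energies or temperatures. It holds for arbitrary noisy control and includes the contribution of coherence. The price is one additional resource with a structural property: either a second measurement with independent errors, or a probe having one level that does not couple to the system.

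Several ingredients are known. Dividing one table of joint frequencies by another is a standard device of latent-class statistics~\cite{Anderson,Hu}, where two tests on two populations are used to identify error rates~\cite{Hui}. For diagonal states with distinct population ratios, that theory already implies that the EP is identifiable. Correlations of consecutive readouts have been used in qubit thermometry~\cite{Kulikov}. The description of quantum relative entropy by two quadratic forms, and its monotonicity under restriction to subspaces, go back to Refs.~\cite{Pusz,Uhlmann,Kosaki,Petz}. Related matrices of known operators appear in Ref.~\cite{Fawzi}. What is new, to our knowledge, is the exact measurement of the quantum EP and its distribution with unknown devices, the sharp number of repetitions, and the matching upper and lower bounds on the number of runs. The work is entirely theoretical.

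\section{Protocols and expressions}

\subsection{Review of the feedback protocol}

We take the setting of Ref.~\cite{Tan}: a qubit \fQ, a cavity \fC\ and a demon memory \fD. Any finite-dimensional systems may replace them, and $d$ denotes the total dimension. Two reservoirs define the product of Gibbs states $\zeta=\zeta^\fQ_{\beta_\fQ}\otimes\zeta^\fC_{\beta_\fC}$. The control, consisting of readout and feedback, leaves the three systems in a state $\rho$. We assume nothing about how $\rho$ was produced. Then \fQ\fC\ relaxes while the memory is kept, which gives
\begin{equation}
\omega=\zeta\otimes\rho^\fD .
\end{equation}
Unused memory states are discarded, so $\omega$ is invertible. The entropy produced in the relaxation is
\begin{equation}
\begin{split}
\Sigma&=S(\omega)-S(\rho)+\sum_{j=\fQ,\fC}\beta_j\Tr[H^j(\rho-\omega)]\\
&=\Tr[\rho(\ln\rho-\ln\omega)]=D(\rho\|\omega).
\end{split}
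\label{eq:target}
\end{equation}
This is $\Sigma_6$ of Ref.~\cite{Tan} evaluated on the true states, and it equals all six expressions in the ideal case. As in that work, entropy released to other environments during a noisy control step is not counted.

Let $\rho=\sum_i r_i\ket{r_i}\bra{r_i}$ and $\omega=\sum_j w_j\ket{w_j}\bra{w_j}$. The distribution of the stochastic EP is
\begin{equation}
p(\sigma)=\sum_{i:\,r_i>0}\sum_j r_i\,|\langle w_j|r_i\rangle|^2\,\delta_{\sigma,\ln(r_i/w_j)},
\label{eq:psigma}
\end{equation}
and its mean is $\Sigma$. In the ideal protocol, the nonzero $r_i$ are the initial Boltzmann weights $p(n_\fQ)p(n_\fC)$. The $w_j$ are the products $p(m_\fQ)p(m_\fC)p(k)$, with $k$ the readout outcome, and the squared overlaps are transition probabilities. Equation~\eqref{eq:psigma} is then the two-point-measurement distribution that enters $\Sigma_5$.

\subsection{Limits of a single measurement}\label{sec:nogo}

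We call one measurement of the energy level a \emph{look}. A single-look experiment prepares a state, applies any sequence of forward operations, backward operations and thermalizations, and ends with one look. The probability tables of Ref.~\cite{Tan} are of this type. So are calibration runs in which a prepared state is measured directly.

Let $\rho$ and $\Sigma$ refer to the ideal circuit of Ref.~\cite{Tan}, and let $c$ be the weight of $\omega$ on the levels left empty by $\rho$. One has $c\ge p_0p_1$, where $p_0$ and $p_1$ are the thermal populations of \fQ. Appendix~\ref{app:nogo} proves the following.

\emph{For every $0<\epsilon<1$ there are two apparatuses that give identical statistics in all single-look experiments, while their EPs differ by at least}
\begin{equation}
\epsilon\,\Sigma+c\,\epsilon\ln(1/\epsilon).
\label{eq:nogo}
\end{equation}
\emph{In both, thermalization is exact, and every other component works ideally with probability at least $1-\epsilon$.}

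Any function of such data is therefore wrong by at least half of \eqref{eq:nogo} for one of the two, even with infinite statistics and known temperatures. This covers $\Sigma_1,\dots,\Sigma_6$ and all their combinations.

\subsection{Entropy production from two correlation matrices}\label{sec:main}

Consider two finite families of operators, $\{X_a\}$ and $\{Y_b\}$, which need not be Hermitian or linearly independent. They are unknown, except for two vectors $u$ and $v$ such that
\begin{equation}
\sum_a u_aX_a=\sum_b v_bY_b=\id .
\label{eq:uv}
\end{equation}
The data are the matrices
\begin{equation}
A_{ab}=\Tr[\rho\,X_aY_b],\qquad B_{ab}=\Tr[\omega\,Y_bX_a].
\label{eq:AB}
\end{equation}
Note the opposite order of the operators in $A$ and $B$. Let $\cA$ be an operator algebra, closed under adjoints, that contains $\id$, $\rho$ and $\omega$. The two cases of interest are the diagonal operators and all operators. Our main result, derived in Appendix~\ref{app:main}, is the following.

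\emph{If each family spans $\cA$, then $G=B^+A$ is diagonalizable with non-negative eigenvalues, and}
\begin{equation}
\Sigma_7\equiv u^\T A\,\ln(B^+A)\,v=\Sigma .
\label{eq:S7}
\end{equation}
\emph{Moreover, if $\Pi_\lambda$ is the spectral projector of $G$ for the eigenvalue $\lambda$, then}
\begin{equation}
p(\sigma)=u^\T A\,\Pi_{e^\sigma}\,v .
\label{eq:dist}
\end{equation}
Here $B^+$ is the Moore--Penrose inverse, and the logarithm is set to zero on the kernel of $G$.

The values of the stochastic EP are thus logarithms of eigenvalues of a measured matrix. No error is assumed to be small, and the eigenvalues may be degenerate. For families in $\cA$, the spanning condition is equivalent to $\operatorname{rank}B=\dim\cA$, so it can be checked on the data once $d$ is known. The next two subsections show how to record \eqref{eq:AB} without knowing the operators.

\subsection{Diagonal states: repeated looks}\label{sec:looks}

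Suppose that $\rho$ and $\omega$ are diagonal in the energy basis $\{\ket n\}$, as in Ref.~\cite{Tan}. We take two looks in each run and assume that their errors are independent:
\begin{equation}
P(a,b|n)=X_a(n)\,Y_b(n).
\label{eq:indep}
\end{equation}
Here $n$ is the level at the start of the first look, and $X_a(n)$ and $Y_b(n)$ are unknown response probabilities. The two detectors may differ, and the second may be destructive. Transitions between the looks are absorbed into $Y_b$, provided that, given $n$, they are independent of the outcome $a$.

Regarded as diagonal operators, the responses satisfy \eqref{eq:uv} with all $u_a=v_b=1$. The matrices $A$ and $B$ are simply the joint outcome probabilities in runs stopped before and after thermalization. Hence \emph{the EP is the sum of all entries of $A\ln(B^+A)$}, whenever both response matrices have rank $d$. By diagonal dominance, it is enough that each look reports each level correctly with probability above $1/2$.

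For example, take $d=2$ and binary outcomes, and let $\lambda_+>\lambda_-$ be the roots of $\det(A-\lambda B)=0$. Normalization of $\rho$ and $\omega$ fixes their weights, and
\begin{equation}
\Sigma=\frac{\lambda_+(1-\lambda_-)\ln\lambda_++\lambda_-(\lambda_+-1)\ln\lambda_-}{\lambda_+-\lambda_-}.
\end{equation}

A detector with fewer than $d$ outcomes cannot have rank $d$. Suppose, however, that it is non-demolition and can be repeated with independent errors. We say that it \emph{separates} the levels if no two of them have the same outcome distribution. We take $d-1$ looks as the compound outcome $a$ and another $d-1$ as $b$. Appendix~\ref{app:looks} gives the following sharp result for every $d\ge2$.

\emph{With $2d-2$ looks, $\Sigma_7=\Sigma$ for every separating detector. With $2d-3$ looks, there are two pairs $(\rho,\omega)$, each with a separating binary detector, that have identical statistics and different EPs.}

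By contrast, if $\rho\neq\omega$ and all response probabilities are positive, the relative entropy of the raw records is strictly below $\Sigma$ for any finite number of looks. This follows from the equality condition of the log-sum inequality.

The label $n$ may also stand for a trajectory $\gamma$, with $p(\gamma)$ and $p(\tilde\gamma)$ in place of $\rho$ and $\omega$. Two independent noisy records of full rank then give the true value of $\Sigma_4=D(p(\gamma)\|p(\tilde\gamma))$ whenever it is finite. This requires the responses to be the same in both protocols, once the backward records are read in reverse order.

\subsection{Coherent states: two kicks in both orders}\label{sec:kicks}

Looks are blind to coherence. For a general $\rho$ we use a probe qubit, as in the interferometric measurement of work statistics and correlation functions~\cite{Dorner,Mazzola,Pedernales}. Those schemes rely on prescribed controlled gates. Here the gates are unknown and may be noisy.

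A \emph{kick} is any quantum channel on probe and system that does nothing when the probe is in $\ket0$. Successive kicks are assumed to have no common memory. Every kick acts on the probe coherence as
\begin{equation}
\ket1\bra0\otimes Z\ \longmapsto\ \ket1\bra0\otimes V_aZ
\label{eq:kick}
\end{equation}
for some system operator $V_a$ (see Ref.~\cite{Oi} and Appendix~\ref{app:kicks}). The absence of a kick is labelled $a=0$, so $V_0=\id$.

The probe is prepared independently of the system and is given an adjustable phase $\phi$. Kick $b$ is applied, then kick $a$, and the probe is measured. Let $F_{ab}(\tau)$ be the complex amplitude of the resulting Ramsey fringe for the system state $\tau$, divided by the amplitude without kicks. For any probe preparation and detection with nonzero contrast, $F_{ab}(\tau)=\Tr[\tau V_aV_b]$. Therefore
\begin{equation}
A_{ab}=F_{ab}(\rho),\qquad B_{ab}=F_{ba}(\omega)
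\label{eq:fringes}
\end{equation}
have the form \eqref{eq:AB}, with $X_a=Y_a=V_a$ and $u_a=v_a=\delta_{a0}$.

\emph{If the $V_a$ span all operators, then Eqs.~\eqref{eq:S7} and \eqref{eq:dist}, evaluated on the fringes \eqref{eq:fringes}, are exact for every state $\rho$.}

Any $d^2-1$ generic kicks will do. They need not be unitary, their inverses are never used, and the system itself is never measured. Appendix~\ref{app:kicks} also shows how one extra delay removes an unknown free evolution that leaves $\omega$ invariant.

\subsection{Incomplete devices}\label{sec:incomplete}

If the families are too small to span $\cA$, the same expression can still certify a lower bound. Assume \eqref{eq:uv}, and that the $X_a^\dagger$ and the $Y_b$ span the same space $\cV$. This holds for two identical looks, and for kicks whose span is closed under adjoints. Then, as shown in Appendix~\ref{app:main},
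\begin{equation}
0\le\Sigma_7\le\Sigma ,
\label{eq:lower}
\end{equation}
and $\Sigma_7$ cannot decrease when $\cV$ is enlarged. This is the subspace monotonicity of Refs.~\cite{Uhlmann,Kosaki}. For diagonal states it is the moment bound of Refs.~\cite{Bach22,Bach26}, with the unknown responses playing the role of the features.

The appendix also makes two comparisons. For identical looks, $\Sigma_7$ is at least the relative entropy of the single-look outcome distributions. For Hermitian $V_a$, discarding the commutator part of \eqref{eq:AB} leaves a bound built on symmetrized covariances, of the type found in Ref.~\cite{Salazar}. The symmetrized bound never exceeds $\Sigma_7$. Whenever $[\rho,\omega]\neq0$ it stays strictly below $\Sigma$, even for a complete set of observables.

\subsection{Summary of the expressions}

Table~\ref{tab} lists what each kind of data provides when the devices are not calibrated.

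\begin{table}[h]
\centering
\begin{tabular}{llll}
\hline\hline
Expression & Data & States & Result\\
\hline
$\Sigma_1,\dots,\Sigma_6$ & one look & diagonal & bias, Eq.~\eqref{eq:nogo}\\
$\Sigma_7$ & two looks of rank $d$ & diagonal & exact\\
$\Sigma_7$ & $2d-2$ separating looks & diagonal & exact\\
$\Sigma_7$ & two kicks, complete set & any & exact\\
$\Sigma_7$ & incomplete, Sec.~\ref{sec:incomplete} & any & lower bound\\
\hline\hline
\end{tabular}
\caption{Access to the EP with unknown device response.}
\label{tab}
\end{table}

\section{Experimental requirements}

\subsection{Finite statistics and residual errors}\label{sec:stat}

With measured matrices, $B^+A$ can acquire negative or complex eigenvalues. This is a real concern because $\rho$ is singular in the ideal demon protocol. We therefore use an integral form of the kind employed in Refs.~\cite{Bach26,Salazar},
\begin{equation}
\Sigma_7=\int_0^1(1-s)\;\delta_Y^\T\,C_s^{+}\,\delta_X\;ds ,
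\label{eq:integral}
\end{equation}
where $C_s=sA+(1-s)B$, $\delta_X=(A-B)v$ and $\delta_Y=(A-B)^\T u$.

Let both families be bases of $\cA$. Redundant families can first be reduced to bases by taking linear combinations. We describe the quality of the devices by $\mu$, the smallest among $1$ and the eigenvalues of the Gram matrices $\Tr[X_a\omega X_b^\dagger]$ and $\Tr[Y_a^\dagger\omega Y_b]$. For identical looks, $\mu$ is the smallest eigenvalue of $B$. For different looks it is at least the square of the smallest singular value of $B$.

\emph{Suppose that $A$ and $B$ are known within $\eta$ in operator norm, and $\delta_X$ and $\delta_Y$ within $\eta$ in Euclidean norm. Choose $\theta>0$ with $\eta/\mu\le\theta\le1/4$. Let $\hat\Sigma$ be the integral \eqref{eq:integral}, evaluated on the measured values and stopped at $s=1-2\theta$. Then}
\begin{equation}
|\hat\Sigma-\Sigma|\le2\theta\,\big[\,3\Sigma+3+\ln(1/\theta)\,\big].
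\label{eq:stab}
\end{equation}
The proof is in Appendix~\ref{app:stat}. The bound applies to both looks and kicks, and involves neither eigenvalue gaps nor the smallest eigenvalue of $\rho$.

It also covers violations of the structural assumptions. Suppose that \eqref{eq:indep} holds only up to $\kappa$ in $\ell_1$ distance for each $n$, and that $N$ independent runs are made on each of $\rho$ and $\omega$. With probability at least $1-q$ one may take
\begin{equation}
\eta=2\kappa+2\,\frac{1+\sqrt{\ln(6/q)}}{\sqrt N}.
\label{eq:eta}
\end{equation}
Only the correlated part of the detection errors causes a bias.

For $\kappa=0$ and bounded $\Sigma$, an accuracy $\alpha$ is thus reached with $N$ of order $(\mu\alpha)^{-2}$, up to logarithms. This cannot be improved. \emph{Let $0<\mu,\alpha\le1/8$. Any estimator based on two looks that has accuracy $\alpha$ with probability $3/4$, for all diagonal two-level states and all detectors of quality between $\mu/4$ and $\mu$, requires}
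\begin{equation}
N\ge(128\,\mu\alpha)^{-2},
\label{eq:minimax}
\end{equation}
\emph{even if $\omega$ is known.}

\subsection{Application to the Maxwell's demon system}

In the ideal circuit of Ref.~\cite{Tan}, an excited qubit gives one quantum $h\nu$ to the cavity, and a qubit in its ground state does nothing. Away from the photon-number cutoff, the nonzero ratios $\rho(n)/\omega(n)$ are
\begin{equation}
\lambda_0=1/p_0,\qquad\lambda_1=e^{\beta_\fC h\nu}/p_0
\end{equation}
in the branches $k=0$ and $k=1$. They do not depend on the photon number, so $G$ is highly degenerate. Recovering the detector from the eigenvectors of $G$, as in Refs.~\cite{Anderson,Hu}, is therefore impossible for this circuit. Equations~\eqref{eq:S7}, \eqref{eq:dist} and \eqref{eq:stab} are unaffected.

The atomic detector of Ref.~\cite{Tan} misreads each level with total probability at most $0.07$, well below $1/2$. The dispersive probe atoms already provide repeated looks at the cavity. Three additions would be needed. The qubit-demon atom must be looked at once before it is ionized. The thermalization must be carried out physically. Finally, a fourth atomic level is required, because $\omega$ populates all four \fQ\fD\ states. Since $\mu$ for looks is at most the smallest population of $\omega$, rarely occupied levels make the method costly in runs.

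\section{Conclusion}

The bias caused by unknown preparation and detection errors cannot be avoided by a better choice among single-look expressions for the EP. It disappears when second-order correlations are recorded before and after thermalization. One formula then gives the EP and its distribution, for diagonal and coherent states alike. Knowledge of error rates is replaced by a structural assumption, and Eq.~\eqref{eq:stab} controls the effect of its violation.

The derivation uses no thermal property of $\omega$ other than invertibility. It therefore also applies to the dephasing and decorrelating environments proposed at the end of Ref.~\cite{Tan}. There $\omega$ is the dephased state or the product of the marginals, and $\Sigma_7=S(\omega)-S(\rho)$. We have not determined the optimal number of kick settings, nor the optimal dependence of the number of runs on $d$.

\appendix

\section{Derivation of the expression $\Sigma_7$}\label{app:main}

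\subsection*{Relative modular operator}

We equip the operators with the inner product $\ip{Z}{Z'}=\Tr[Z^\dagger\omega Z']$ and define $\Delta Z=\omega^{-1}Z\rho$. Since
\begin{equation}
\ip{Z}{\Delta Z'}=\Tr[\rho Z^\dagger Z'],
\label{eq:form}
\end{equation}
the map $\Delta$ is positive semidefinite. The operators $\ket{w_j}\bra{r_i}$ are orthogonal eigenvectors of $\Delta$, with eigenvalues $r_i/w_j$ and squared norms $w_j$. Expanding $\id=\sum_{ij}\langle w_j|r_i\rangle\ket{w_j}\bra{r_i}$ gives, for any function $f$,
\begin{equation}
\ip{\id}{\Delta f(\Delta)\id}=\sum_{ij}r_i|\langle w_j|r_i\rangle|^2f(r_i/w_j).
\label{eq:spectral}
\end{equation}
This is the known link between $\Delta$, relative entropy and two-point statistics~\cite{Petz,JOPP}.

\subsection*{Cancellation of the devices}

We treat Secs.~\ref{sec:main} and \ref{sec:incomplete} together. Let $\cV\ni\id$ be the common span of the $X_a^\dagger$ and of the $Y_b$. Let $\Delta_\cV$ be the restriction of $\Delta$ to $\cV$, followed by the orthogonal projection onto $\cV$. For a vector $z$ and for $Z\in\cV$, define
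\begin{equation}
y(z)=\sum_bz_bY_b,\qquad x(Z)_a=\ip{X_a^\dagger}{Z}.
\end{equation}
The map $y$ is onto $\cV$, and $x$ is injective on $\cV$. Equations~\eqref{eq:uv}, \eqref{eq:AB} and \eqref{eq:form} give
\begin{equation}
\begin{gathered}
B=xy,\qquad A=x\Delta_\cV y,\\
y(v)=\id,\qquad u^\T x(Z)=\ip{\id}{Z}.
\end{gathered}
\label{eq:factor}
\end{equation}

In the identity $BB^+B=B$ we may cancel $x$ on the left and $y$ on the right. Hence $J=B^+x$ satisfies $yJ=1$ on $\cV$, and $G=J\Delta_\cV y$. The space of vectors $z$ is the direct sum of $\operatorname{ran}J$ and $\ker y$. On the first summand $G$ is similar to $\Delta_\cV$, and on the second it vanishes. Thus $G$ is diagonalizable with non-negative eigenvalues.

From $yG=\Delta_\cV y$, polynomial interpolation gives $yf(G)=f(\Delta_\cV)y$ for every $f$. Consequently,
\begin{equation}
u^\T Af(G)\,v=\ip{\id}{\Delta_\cV f(\Delta_\cV)\id}.
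\label{eq:master}
\end{equation}

If $\cV=\cA$, then $\cV$ contains $\rho$ and also $\omega^{-1}$, which is a polynomial in $\omega$. It is therefore invariant under $\Delta$, and the right-hand side of \eqref{eq:master} equals \eqref{eq:spectral}. Taking $f=\ln$ proves \eqref{eq:S7}. Taking for $f$ the indicator function of $e^\sigma$ proves \eqref{eq:dist}.

\subsection*{Integral form and lower bounds}

Taylor's formula at $t=1$ gives, for $t\ge0$,
\begin{equation}
t\ln t-t+1=\int_0^1\frac{(1-s)(t-1)^2}{st+1-s}\,ds .
\label{eq:taylor}
\end{equation}
Put $K_s=s\Delta_\cV+1-s$ and $g=(\Delta_\cV-1)\id$. Since $\ip{\id}{\Delta_\cV\id}=\ip{\id}{\id}=1$, Eqs.~\eqref{eq:master} and \eqref{eq:taylor} yield
\begin{equation}
\Sigma_7=\int_0^1(1-s)I(s)\,ds,\qquad I(s)=\ip{g}{K_s^{-1}g}.
\label{eq:I}
\end{equation}
By \eqref{eq:factor}, $C_s=xK_sy$, $\delta_X=x(g)$ and $\delta_Y^\T z=\ip{g}{y(z)}$. The same cancellation as above gives $yC_s^+x=K_s^{-1}$ for $s<1$. This proves \eqref{eq:integral}.

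The Cauchy--Schwarz inequality gives
\begin{equation}
I(s)=\max_{0\ne Z\in\cV}\frac{|\Tr[(\rho-\omega)Z]|^2}{s\Tr[\rho Z^\dagger Z]+(1-s)\Tr[\omega ZZ^\dagger]},
\label{eq:var}
\end{equation}
and the maximum is attained only at multiples of $Z_s=K_s^{-1}g$ if $g\neq0$. It cannot decrease when $\cV$ is enlarged. Since the space of all operators gives $\Sigma$, Eq.~\eqref{eq:lower} follows.

For identical looks, let $P_b$ and $Q_b$ be the outcome probabilities in $\rho$ and $\omega$, omitting outcomes that never occur. Set
\begin{equation}
z_b=\frac{P_b-Q_b}{sP_b+(1-s)Q_b},\qquad I_1=\sum_bz_b(P_b-Q_b).
\end{equation}
For $Z=y(z)$ the numerator in \eqref{eq:var} is $I_1^2$. The denominator is at most $I_1$, because $Z(n)^2\le\sum_bz_b^2Y_b(n)$ by convexity. Hence $I(s)\ge I_1$, and \eqref{eq:taylor} gives $\Sigma_7\ge D(P\|Q)$.

For Hermitian $V_a$, keeping only the symmetric parts of $A$ and $B$ amounts to restricting \eqref{eq:var} to Hermitian $Z$, which cannot increase it. Now let $\cV$ contain all operators and let $[\rho,\omega]\ne0$. Since $\Tr[(\rho-\omega)Z_s]=I(s)>0$, a nonzero multiple of $Z_s$ can be Hermitian only if $Z_s$ is. But $Z_0=\omega^{-1}\rho-\id$ is not Hermitian, and by continuity neither is $Z_s$ for small $s$. The restricted maximum is then smaller than $I(s)$ on an interval, so the symmetrized bound is strictly below $\Sigma$.

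\section{Ramsey signal of unknown kicks}\label{app:kicks}

Let $L_j$ be Kraus operators of a kick. On the subspace where the probe is in $\ket0$ the channel is the identity, which has a single Kraus operator. Hence $L_j\ket0=c_j\ket0\otimes\id$ for some numbers $c_j$. With $L=\sum_jc_j^*L_j$,
\begin{equation}
\sum_jL_j\big(\ket1\bra0\otimes Z\big)L_j^\dagger=L\big(\ket1\bra0\otimes Z\big).
\end{equation}
Trace preservation gives $0=\sum_j\bra0L_j^\dagger L_j\ket1=\bra0L\ket1$. This proves \eqref{eq:kick} with $V=\bra1L\ket1$.

Let $\pi$ be the initial probe state and $E$ the effect of a detector click. After the phase shift, the only term of the joint state proportional to $e^{i\phi}$ is $\pi_{10}\ket1\bra0\otimes\tau$. The coefficient of $e^{i\phi}$ in the click probability is therefore $\pi_{10}E_{01}\Tr[\tau V_aV_b]$. Three values of $\phi$ determine it. Dividing by its value at $a=b=0$ removes the unknown prefactor.

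Now let each kick occupy a time slot during which the system evolves by an unknown unitary $W$ if the probe is in $\ket0$, with $[W,\omega]=0$. An idle slot maps the coherence block $Z$ to $\xi WZW^\dagger$, where $\xi\ne0$ describes the detuning and dephasing of the probe. Applying the argument above to a kick followed by $W^\dagger$, we can write its action as $Z\mapsto\xi WV_aZW^\dagger$. Kick $b$, then $m-1$ idle slots, then kick $a$ give the normalized fringe
\begin{equation}
F^{(m)}_{ab}(\tau)=\Tr[\tau\,W^{-m}V_aW^mV_b].
\end{equation}
We use this formula to define $F^{(m)}$ for all integers $m$. With $X_a=W^\dagger V_aW$ and $Y_b=V_b$, we have $A=F^{(1)}(\rho)$ and, since $W$ commutes with $\omega$, $B^\T=F^{(-1)}(\omega)$.

Let the $V_a$ form a basis of all operators, and write $W^\dagger V_aW=\sum_c\Lambda_{ac}V_c$. Then $F^{(m)}=\Lambda^mF^{(0)}$, and these matrices are invertible for $\tau=\omega$. Thus
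\begin{equation}
B^\T=\big[F^{(1)}(\omega)\,F^{(2)}(\omega)^{-1}\big]^2F^{(1)}(\omega),
\end{equation}
which contains only measured quantities.

\section{Number of looks}\label{app:looks}

The question is related to the identifiability of a mixture of $d$ components, which in general takes $2d-1$ samples per group~\cite{Vandermeulen}. Our sufficiency argument is the linear independence of tensor powers used in that work.

\subsection*{Sufficiency of $2d-2$ looks}

Fix a level $n$. For each $m\ne n$, choose an outcome $a$ with $X_a(m)\neq X_a(n)$. The function
\begin{equation}
\frac{X_a-X_a(m)\,\id}{X_a(n)-X_a(m)}
\end{equation}
is a linear combination of single-look responses. It equals $1$ at $n$ and $0$ at $m$. The product of these $d-1$ functions is $\ket n\bra n$. Hence the compound responses $X_{a_1}\cdots X_{a_{d-1}}$ span the diagonal operators, and \eqref{eq:S7} applies.

\subsection*{Insufficiency of $2d-3$ looks}

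Choose $0<t_1<\dots<t_{2d}<1$ and let $c_i=\prod_{j\ne i}(t_i-t_j)^{-1}$, which has the sign $(-1)^i$. For smooth $f$, the mean value theorem for divided differences states that
\begin{equation}
\sum_ic_if(t_i)=\frac{f^{(2d-1)}(t_*)}{(2d-1)!}
\label{eq:dd}
\end{equation}
for some $t_*\in(t_1,t_{2d})$. In particular, the sum vanishes for polynomials of degree at most $2d-2$.

We build one $d$-level model on the even indices and one on the odd indices. In both, level $i$ makes the detector click with probability $t_i$, and
\begin{equation}
\omega(i)=|c_i|/M,\qquad\rho(i)=\omega(i)\,t_i/\bar t .
\end{equation}
The normalization constants $M$ and $\bar t$ are the same in the two models, by \eqref{eq:dd} with $f=1$ and $f=t$. Each $\omega$ is a Gibbs state for suitable energies.

Given the level, the probability of a record of $\ell$ looks is a polynomial of degree $\ell$ in $t_i$. Its averages in $\omega$ and in $\rho$ involve degrees $\ell$ and $\ell+1$. They therefore coincide in the two models if $\ell\le2d-3$.

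The two EPs differ by $M^{-1}\sum_ic_if(t_i)$ with $f(t)=(t/\bar t)\ln(t/\bar t)$. This is nonzero by \eqref{eq:dd}, because $f^{(2d-1)}(t)=-(2d-3)!/(\bar t\,t^{2d-2})$ never vanishes.

\section{Two indistinguishable apparatuses}\label{app:nogo}

The construction is an instance of the gauge freedom of gate set tomography~\cite{Nielsen}. Let $\mathcal T(\tau)=\zeta\otimes\Tr_{\fQ\fC}\tau$ be the thermalization, and let $\cG=(1-\epsilon)\,\mathrm{id}+\epsilon\mathcal T$. We denote the ideal preparations, operations and measurement by $\tau$, $\cU$ and $\mathcal M$.

The first apparatus implements $\tau$, $\cU\cG$ and $\mathcal M\cG$. Its detector reports a random thermal label for \fQ\fC\ with probability $\epsilon$. The second apparatus implements $\cG(\tau)$, $\cG\cU$ and $\mathcal M$. For any sequence of $\ell\ge0$ operations, both give the outcome distribution
\begin{equation}
\mathcal M\,\cG\,\cU_\ell\,\cG\cdots\cU_1\,\cG(\tau).
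\end{equation}
Thermalization is exact in both, since $\cG\mathcal T=\mathcal T\cG=\mathcal T$. So is the initial equilibrium state, which $\cG$ leaves unchanged.

After the forward control, the first apparatus holds the ideal state $\rho$ and the second holds $\rho'=(1-\epsilon)\rho+\epsilon\omega$. Both states relax to $\omega$. The levels with $\rho(n)=0$ contribute $c\,\epsilon\ln\epsilon$ to $D(\rho'\|\omega)$. On the other levels we use the convexity of $f(t)=t\ln t$, in the form $f((1-\epsilon)t+\epsilon)\le(1-\epsilon)f(t)$. This gives
\begin{equation}
D(\rho'\|\omega)\le(1-\epsilon)\Sigma-c\,\epsilon\ln(1/\epsilon),
\end{equation}
which proves \eqref{eq:nogo}. In the ideal circuit the qubit is never excited in the branch $k=0$, while $\omega$ gives this event the weight $p_0p_1$. Hence $c\ge p_0p_1$.

\section{Statistical errors}\label{app:stat}

\subsection*{Stability}

For bases, $x$ and $y$ are invertible. Their squared singular values are the eigenvalues of the two Gram matrices, so their inverses have norm at most $\mu^{-1/2}$. The measured integrand can therefore be written as
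\begin{equation}
\hat I(s)=\ip{g+e'}{(K_s+E_s)^{-1}(g+e)},
\end{equation}
with $\|E_s\|\le\eta/\mu\le\theta$ and $\|e\|,\|e'\|\le\eta/\sqrt\mu\le\theta$.

Since $K_s\ge1-s$, the operator $R=K_s^{-1/2}E_sK_s^{-1/2}$ has norm at most $\theta/(1-s)$, which is at most $1/2$ for $s\le1-2\theta$. In this range $\|(1+R)^{-1}\|\le2$ and $\|(1+R)^{-1}-1\|\le2\theta/(1-s)$. We insert $(K_s+E_s)^{-1}=K_s^{-1/2}(1+R)^{-1}K_s^{-1/2}$ and expand. Using $\|K_s^{-1/2}g\|^2=I$, we find
\begin{equation}
(1-s)|\hat I-I|\le2\theta I+4\theta\sqrt{(1-s)I}+2\theta^2 .
\label{eq:pointwise}
\end{equation}

Considering $t\ge1$ and $0\le t\le1$ separately shows that
\begin{equation}
\frac{(t-1)^2}{st+1-s}\le\frac ts+\frac1{1-s}.
\end{equation}
With $t=\Delta_\cV$ this gives $I(s)\le1/[s(1-s)]$. Together with \eqref{eq:I} and the Cauchy--Schwarz inequality, we obtain
\begin{align}
&\int_0^{1/2}I\,ds\le2\Sigma,\qquad\int_{1/2}^{1-2\theta}I\,ds\le\ln\frac1{2\theta},\\
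&\int_0^1\sqrt{(1-s)I}\,ds\le\sqrt\Sigma\le\frac{\Sigma+1}2,\\
&\int_{1-2\theta}^1(1-s)I\,ds\le4\theta .
\end{align}
The last line bounds the omitted tail. Adding it to the integral of \eqref{eq:pointwise} gives
\begin{equation}
|\hat\Sigma-\Sigma|\le\theta\Big[6\Sigma+6+2\ln\frac1\theta+2\theta-2\ln2\Big].
\end{equation}
Since $\theta<\ln2$, this implies \eqref{eq:stab}.

For looks, convexity gives $\|y(z)\|^2\le\sum_b|z_b|^2\Tr[\omega Y_b]\le\|z\|^2$, and likewise $\|x\|\le1$. The smallest singular value of $B=xy$ is thus at most $\sqrt\mu$, as stated in Sec.~\ref{sec:stat}. Applying $x$ to $Z=\ket n\bra n$ gives $\|x(Z)\|^2\le\omega(n)\|Z\|^2$, so $\mu\le\min_n\omega(n)$.

\subsection*{Sufficient number of runs}

The Euclidean distance between an empirical distribution of $N$ samples and its expectation has mean at most $N^{-1/2}$. Changing one sample changes this distance by at most $\sqrt2/N$. By the bounded-differences inequality~\cite{McDiarmid}, it exceeds $N^{-1/2}+t$ with probability at most $e^{-Nt^2}$.

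We apply this to the two tables and their four marginals, with $Nt^2=\ln(6/q)$. A violation of \eqref{eq:indep} shifts each of the six expectations by at most $\kappa$. The Euclidean norm of a table bounds its operator norm, and $\delta_X$ and $\delta_Y$ are differences of two marginals. This proves \eqref{eq:eta}.

\subsection*{Necessary number of runs}

Take levels $n=\pm1$ with $\omega(n)=1/2$ and $\rho(n)=(1+nm)/2$. Let each look return $a=\pm1$ with probability $1/2+anh$, where $0<h\le1/4$. Then
\begin{equation}
B_{ab}=\tfrac14+ab\,h^2,\qquad A_{ab}=B_{ab}+\tfrac12(a+b)\,hm .
\end{equation}
The quality is $\mu=2h^2$, and all entries are at least $1/16$.

Compare the model $(h,m=1/2)$ with the model $h'=h/(1+8\alpha)$, $m'=1/2+4\alpha$, whose quality lies between $\mu/4$ and $\mu$. Since $d\Sigma/dm=\operatorname{artanh}m>1/2$ for $m\ge1/2$, the two EPs differ by more than $2\alpha$.

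On the other hand $h'm'=hm$, so corresponding entries of the tables differ by $h^2-h'^2\le8\mu\alpha$. Relative entropy is bounded by the $\chi^2$ divergence. The relative entropy between the two models is therefore at most $64(8\mu\alpha)^2$ per run, and at most $8192N\mu^2\alpha^2$ for all $2N$ runs.

An estimator with accuracy $\alpha$ identifies each of the two models with probability at least $3/4$. The total variation distance between the two data distributions is then at least $1/2$. By Pinsker's inequality their relative entropy is at least $1/2$, which proves \eqref{eq:minimax}.

\end{document}
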